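\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\Lip}{{\rm Lip}}

\title{Eigenvalues of poly-harmonic operators on rough variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We determine how smooth a domain deformation has to be for the symmetric functions of the eigenvalues of Dirichlet and buckling-type problems of order $2n$ to depend analytically on it. Lipschitz continuity is enough for every bounded open set satisfying a capacity density condition, and the Hadamard formula holds on all Lipschitz domains. For $n,N\ge 2$, analyticity with respect to deformations of class $C^s$ holds for all bounded open sets in $\rea^N$ if and only if $s>\min\{n-1,\lfloor N/2\rfloor\}+\frac12$. At the critical exponent the first eigenvalue is still continuous, but its modulus of continuity can be arbitrarily bad.

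\section{Introduction}

Let $N\ge 2$, let $0\le m<n$ be integers and let $\Omega$ be a bounded open set in $\rea^N$. This paper concerns the problem
\begin{equation}\label{classic}
{\mathcal{P}}_{nm}:\ \left\{
\begin{array}{ll}
(-\Delta)^n u=\lambda (-\Delta )^mu, & {\rm in}\ \Omega ,\vspace{2mm}\\
u=\frac{\partial u}{\partial \nu}=\dots =\frac{\partial^{n-1} u}{\partial \nu^{n-1}}=0, & {\rm on }\ \partial \Omega ,
\end{array}\right.
\end{equation}
understood in the weak sense. The fixed membrane, the clamped plate and the buckled plate correspond to ${\mathcal P}_{10}$, ${\mathcal P}_{20}$ and ${\mathcal P}_{21}$. The eigenvalues, counted with multiplicity, are denoted by
$$
0<\lambda_1[\Omega]\le\lambda_2[\Omega]\le\cdots .
$$

When $\Omega$ is replaced by $\phi(\Omega)$, a multiple eigenvalue may split into branches which are not differentiable in $\phi$. Lamberti and Lanza de Cristoforis~\cite{lala} showed that for ${\mathcal P}_{10}$ the elementary symmetric functions of these branches are real-analytic in $\phi$. Their theorem allows bi-Lipschitz maps and needs no boundary regularity. Buoso and Lamberti~\cite{bula} proved analyticity for all problems ${\mathcal P}_{nm}$, with $\Omega$ of class $C^1$ and $\phi$ of class $C^n$, and they obtained a Hadamard formula on domains of class $C^{2n}$. Buoso~\cite{buoso} treated further boundary conditions for $n=2$ with the same regularity. The $C^n$ norm of $\phi$ also appears in the estimates of Burenkov and Lamberti~\cite{burlam} for diffeomorphic open sets, while their estimates in terms of the atlas distance give Lipschitz continuity for sets with continuous boundary. Hadamard formulas on non-smooth domains have been studied mainly for second order operators, see Lamboley and Pierre~\cite{lampie}, Kozlov and Thim~\cite{kozthi} and the references therein.

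The class $C^n$ enters because composition with $\phi$ has to preserve the space $W^{n,2}$. The eigenvalues, however, depend only on the set $\phi(\Omega)$, so one may ask whether the theorem of \cite{lala} remains true for $n\ge2$ as it stands. We show that it does if the complement of $\Omega$ is thick in the sense of capacity, as is the case for Lipschitz domains and for simply connected planar domains. We also reduce the assumption for the Hadamard formula from $C^{2n}$ to Lipschitz (Theorem~\ref{mainthick}).

For arbitrary open sets the answer is negative, and there is a sharp threshold,
\begin{equation}\label{sstar}
s_*=\min\left\{n-1,\left\lfloor \frac N2\right\rfloor\right\}+\frac12 .
\end{equation}
If $s>s_*$, the symmetric functions are analytic in the $C^s$ topology for every bounded open set (Theorem~\ref{mainall}). In dimensions two and three this means $s>3/2$, whatever the order of the operator. On the other hand, there are a domain and a vector field of class $C^{s_*}$ along which the first eigenvalue is not even H\"older continuous (Theorem~\ref{counter}). What survives for all bounded open sets and bi-Lipschitz maps is continuity (Theorem~\ref{cont}).

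For thick sets we smooth $\phi$ inside $\Omega$ without changing its image. This is a classical device, cf.\ Ne\v{c}as~\cite{necas} and Stein~\cite{stein}. For arbitrary sets we give up composition and transplant functions from $\Omega$ to $\phi(\Omega)$ one dyadic scale at a time. The construction is reminiscent of Alinhac's paracomposition~\cite{ali}, and it uses capacitary Poincar\'e inequalities of the type introduced by Maz'ya~\cite{maz}. The counterexample is related to the Babu\v{s}ka paradox for intermediate boundary conditions on oscillating boundaries, where the exponent $3/2$ was found by Arrieta and Lamberti~\cite{arrlam} and by Ferraresso and Lamberti~\cite{ferlam}. In our case the conditions are of Dirichlet type, and an intermediate condition is imitated by a thin part of the complement. The Hadamard formula relies on a regularity theorem of Verchota~\cite{ver}.

\section{Notation and preliminaries}

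We write $\nabla^iu$ for the tensor of all $N^i$ derivatives of order $i$, $\|\cdot\|_E$ for the norm of $L^2(E)$ and $\|\cdot\|$ for that of $L^2(\rea^N)$. Functions in $W^{n,2}_0(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $W^{n,2}(\Omega)$, are extended by zero. Points are written as $x=(x',x_N)$, the identity map is $I$, and $C$ denotes constants which may change from line to line. The weak form of (\ref{classic}) is
\begin{equation}\label{weak}
\int_\Omega\nabla^nu\cdot\nabla^n\varphi\,dx=\lambda\int_\Omega\nabla^mu\cdot\nabla^m\varphi\,dx,\qquad\forall\,\varphi\in W^{n,2}_0(\Omega).
\end{equation}
We use the left-hand side as the scalar product of $W^{n,2}_0(\Omega)$. Integration by parts shows that it is the scalar product of \cite{bula}. The eigenvalues are the min-max values of ${\mathcal R}[u]=\|\nabla^nu\|^2/\|\nabla^mu\|^2$.

If $\phi$ is a smooth diffeomorphism, we set $D_\phi=(\nabla\phi)^{-t}\nabla$, so that
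$$
D_\phi^i(v\circ\phi)=(\nabla^iv)\circ\phi .
$$

In Theorems~\ref{cont} and \ref{counter} we shall need Hedberg's theorem \cite[Thm.~9.1.3]{adhe}: {\it a function $u\in W^{n,2}(\rea^N)$ belongs to $W^{n,2}_0(\Omega)$ if and only if, for all $|\alpha|<n$, the quasicontinuous representative of $\partial^\alpha u$ vanishes outside $\Omega$ up to a set of zero Bessel capacity $C_{n-|\alpha|,2}$.} Recall also that an affine subspace of codimension $c$ has zero $C_{i,2}$ capacity if $2i\le c$, see \cite[\S 5.1]{adhe}.

Let $d(x)={\rm dist}(x,\rea^N\setminus\Omega)$. We say that $\Omega$ is {\it thick} if there exists $K>0$ such that
\begin{equation}\label{thick}
\int_\Omega\frac{u^2}{d^2}\,dx\le K\int_\Omega|\nabla u|^2dx,\qquad
\int_{\{d<t\}}u^2dx\le Kt^2\int_{\{d<Kt\}}|\nabla u|^2dx,
\end{equation}
for all $u\in W^{1,2}_0(\Omega)$ and $t>0$. Both inequalities hold under the capacity density condition
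$$
{\rm cap}\big(\overline{B(x,t)}\setminus\Omega,B(x,2t)\big)\ge K^{-1}t^{N-2},\qquad\forall\,x\in\partial\Omega,\ t>0,
$$
possibly with another constant. The first is due to Ancona~\cite{anc}. The second follows from Maz'ya's Poincar\'e inequality \cite[Ch.~14]{maz} and a covering argument. Thus Lipschitz open sets (those locally lying on one side of a Lipschitz graph), sets with exterior corkscrews and simply connected planar domains are thick. A change of variables in (\ref{thick}) shows that bi-Lipschitz images of thick sets are thick.

\begin{lem}\label{hardylem}
If $\Omega$ is bounded and thick, then
\begin{equation}\label{hardy}
\sum_{i=0}^n\|d^{i-n}\nabla^iu\|_\Omega\le C\|\nabla^nu\|,\qquad\forall\,u\in W^{n,2}_0(\Omega).
\end{equation}
\end{lem}

{\bf Proof.} Let $p>1$ and $f\in C_c^\infty(\Omega)$. Multiplying the second inequality in (\ref{thick}) by $t^{-2p-1}$ and integrating in $t$ gives $\|d^{-p}f\|_\Omega\le C\|d^{1-p}\nabla f\|_\Omega$. For $p=1$ this is the first inequality in (\ref{thick}). The lemma follows by iteration and density. \hfill $\Box$\\

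Whenever $n\ge2$ we use the two integers
\begin{equation}\label{rk}
r=s_*+\tfrac12=\min\{n,\lfloor N/2\rfloor+1\},\qquad k=n-r+1 .
\end{equation}
Note that $r\ge2$ and $1\le k\le n-1$, and that $r>N/2$ if $k\ge2$.

\section{Analyticity results}

Let $\Lip(\Omega;\rea^N)$ be the space of bounded Lipschitz maps with its usual norm, and let ${\mathcal A}_\Omega$ be the open subset defined by the condition
\begin{equation}\label{inj}
\inf_{x_1\ne x_2}\frac{|\phi(x_1)-\phi(x_2)|}{|x_1-x_2|}>0 .
\end{equation}
For $s>1$, let $C^s_b=C^s_b(\rea^N;\rea^N)$ be the space of maps with bounded continuous derivatives up to order $\lfloor s\rfloor$, those of top order being uniformly $(s-\lfloor s\rfloor)$-H\"older continuous if $s$ is not an integer. By ${\mathcal A}^s$ we denote the set of all $\phi\in I+C^s_b$ which satisfy (\ref{inj}) on $\rea^N$.

Put $\lambda_j[\phi]=\lambda_j[\phi(\Omega)]$ and fix a finite set $F\subset{\mathbb N}$. Following \cite{lala,bula}, we denote by ${\mathcal A}_{F,\Omega}$ and ${\mathcal A}^s_{F,\Omega}$ the subsets of ${\mathcal A}_\Omega$ and ${\mathcal A}^s$ on which $\lambda_j[\phi]\ne\lambda_l[\phi]$ for all $j\in F$, $l\notin F$. On these sets we consider
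$$
\Lambda_{F,h}[\phi]=\sum_{\substack{j_1,\dots,j_h\in F\\ j_1<\dots<j_h}}\lambda_{j_1}[\phi]\cdots\lambda_{j_h}[\phi],\qquad h=1,\dots,|F| .
$$
Finally, $\Theta_{F,\Omega}$ consists of those $\phi\in{\mathcal A}_{F,\Omega}$ for which all $\lambda_j[\phi]$, $j\in F$, have the same value $\lambda_F[\phi]$.

Our main results are the next two theorems. The first one contains the analyticity theorem and the Hadamard formula of \cite{bula}.

\begin{thm}\label{mainthick}
Let $\Omega$ be a bounded thick open set in $\rea^N$ and $0\le m<n$. Then ${\mathcal A}_{F,\Omega}$ is open in $\Lip(\Omega;\rea^N)$ and the functions $\Lambda_{F,h}$ are real-analytic on it. If $\tilde\phi\in\Theta_{F,\Omega}$ and $\tilde\phi(\Omega)$ is a Lipschitz open set, then
\begin{equation}\label{hadamard}
{\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}[\psi]=-\lambda_F^h[\tilde\phi]\binom{|F|-1}{h-1}\sum_{l\in F}\int_{\partial\tilde\phi(\Omega)}\left(\frac{\partial^nv_l}{\partial\nu^n}\right)^2(\psi\circ\tilde\phi^{(-1)})\cdot\nu\,d\sigma
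\end{equation}
for all $\psi\in\Lip(\Omega;\rea^N)$. Here $\{v_l\}_{l\in F}$ is an orthonormal basis in $W^{n,2}_0(\tilde\phi(\Omega))$ of the eigenspace of $\lambda_F[\tilde\phi]$, $\nu$ is the unit outer normal, and $\partial^nv_l/\partial\nu^n\in L^2(\partial\tilde\phi(\Omega))$ is a nontangential limit, see Lemma~\ref{trace}.
\end{thm}

\begin{thm}\label{mainall}
Let $n\ge2$, $0\le m<n$, $s>1$, and let $s_*$ be given by (\ref{sstar}).
\begin{itemize}
\item[(i)] If $s>s_*$, then for every bounded open set $\Omega$ in $\rea^N$ and every finite $F\subset{\mathbb N}$ the set ${\mathcal A}^s_{F,\Omega}$ is open in $I+C^s_b$, and the functions $\Lambda_{F,h}$ are real-analytic on it.
\item[(ii)] If $s\le s_*$, there are a bounded connected open set $\Omega$ and $\psi\in C^s_b$ such that none of the functions $t\mapsto\Lambda_{F,h}[I+t\psi]$ is differentiable at $t=0$, where $F=\{j:\lambda_j[\Omega]=\lambda_1[\Omega]\}$.
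\end{itemize}
\end{thm}

Both analyticity statements are deduced from the following lemma. Given a bi-Lipschitz map $\Phi$ defined on an open set $G$, we consider the closed space of square integrable tensor fields
$$
{\mathcal W}_\Phi(G)=\{(\nabla^nv)\circ\Phi:\ v\in W^{n,2}_0(\Phi(G))\}.
$$

\begin{lem}\label{reduction}
Let $G$ be a bounded open set and let $\zeta\mapsto\Phi_\zeta-I$ be a bounded linear map from a Banach space into $\Lip(G;\rea^N)$. Assume that for small $\zeta$ there are operators $T_\zeta\in{\mathcal L}(W^{n,2}_0(G),L^2(G))$, real-analytic in $\zeta$, which map $W^{n,2}_0(G)$ isomorphically onto ${\mathcal W}_{\Phi_\zeta}(G)$. Then each $\lambda_j[\Phi_\zeta(G)]$ is continuous in $\zeta$. If $\lambda_j[G]\ne\lambda_l[G]$ for all $j\in F$, $l\notin F$, then the functions $\Lambda_{F,h}$ of the sets $\Phi_\zeta(G)$ are real-analytic near $\zeta=0$.
\end{lem}

{\bf Proof.} Let $\Delta_G$ be the Dirichlet Laplacian of $G$. Set $T^n_\zeta=T_\zeta$ and, componentwise,
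$$
T^i_\zeta u=\Delta_G^{-1}{\rm div}\big((\nabla\Phi_\zeta)^t\,T^{i+1}_\zeta u\big),\qquad i=n-1,\dots,0 .
$$
These operators are real-analytic in $\zeta$. If $T_\zeta u=(\nabla^nv)\circ\Phi_\zeta$, then $T^i_\zeta u=(\nabla^iv)\circ\Phi_\zeta$, because for $i<n$ the latter function lies in $W^{1,2}_0(G)$ and has gradient $(\nabla\Phi_\zeta)^t(\nabla^{i+1}v)\circ\Phi_\zeta$. Hence problem (\ref{weak}) in $\Phi_\zeta(G)$ is equivalent to $a^n_\zeta[u]=\lambda a^m_\zeta[u]$ in the fixed space $W^{n,2}_0(G)$, where
$$
a^i_\zeta[u][\varphi]=\int_GT^i_\zeta u\cdot T^i_\zeta\varphi\,\det\nabla\Phi_\zeta\,dx .
$$
Continuity follows from the min-max principle. The operator $S_\zeta=(a^n_\zeta)^{-1}a^m_\zeta$ is compact, self-adjoint with respect to $a^n_\zeta$ and real-analytic in $\zeta$, and we can conclude as in \cite[Thm.~2.30]{lala}. Indeed, if a contour surrounds the numbers $1/\lambda_j[G]$, $j\in F$, and no other point of the spectrum of $S_0$, then the power sums
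\begin{equation}\label{power}
\sum_{j\in F}\lambda_j^p[\Phi_\zeta(G)]={\rm tr}\,\frac1{2\pi i}\oint z^{-p}(z-S_\zeta)^{-1}dz
\end{equation}
are real-analytic, and the $\Lambda_{F,h}$ are polynomials in them. \hfill $\Box$\\

Suppose in addition that $T_0=\nabla^n$ and that $\lambda_j[G]=\lambda$ for all $j\in F$. Differentiating (\ref{power}) at $\zeta=0$ gives the usual formula
\begin{equation}\label{absder}
{\rm d}\Lambda_{F,h}=\lambda^h\binom{|F|-1}{h-1}\sum_{l\in F}({\rm d}a^n-\lambda\,{\rm d}a^m)[v_l][v_l],
\end{equation}
where $\{v_l\}_{l\in F}$ is an orthonormal basis of the eigenspace.\\

{\bf Proof of Theorem \ref{mainthick}.} Fix $\tilde\phi\in{\mathcal A}_{F,\Omega}$. The set $G=\tilde\phi(\Omega)$ is thick, and $\phi(\Omega)=(I+\zeta)(G)$ with $\zeta=(\phi-\tilde\phi)\circ\tilde\phi^{(-1)}$. The map $\phi\mapsto\zeta\in\Lip(G;\rea^N)$ is affine and continuous, so it is enough to work near $\zeta=0$.

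Let $\{\chi_Q\}$ be a partition of unity associated with a Whitney decomposition of $G$ into cubes $Q$ with centres $x_Q$, see \cite[Ch.~VI]{stein}, and put $\zeta^*=\sum_Q\zeta(x_Q)\chi_Q$. With $d$ the distance to $\partial G$,
\begin{equation}\label{whit}
|\zeta^*-\zeta|\le C\|\zeta\|_{\Lip}\,d,\qquad|\nabla^p\zeta^*|\le C\|\zeta\|_{\Lip}\,d^{1-p},\quad1\le p\le n .
\end{equation}
Extend $\zeta$ to $\rea^N$ with comparable norm, and set $\zeta^*=\zeta$ outside $G$. By (\ref{whit}), $\zeta^*$ has Lipschitz constant at most $C\|\zeta\|_{\Lip}$ on $\rea^N$. For small $\zeta$, therefore, $I+\zeta$ and $\Phi_\zeta=I+\zeta^*$ are bi-Lipschitz bijections of $\rea^N$ which agree outside $G$. It follows that $\Phi_\zeta(G)=(I+\zeta)(G)$.

The map $\Phi_\zeta$ is smooth in $G$, and
$$
T_\zeta u:=D^n_{\Phi_\zeta}u=\sum_{1\le|\beta|\le n}c_\beta(\zeta)\,d^{|\beta|-n}\partial^\beta u,
$$
where $c_\beta(\zeta)$ is a polynomial in the entries of $(\nabla\Phi_\zeta)^{-1}$ and of $d^{p-1}\nabla^p\zeta^*$, $2\le p\le n$. By (\ref{whit}), $c_\beta(\zeta)$ is real-analytic in $\zeta$ with values in $L^\infty(G)$. By (\ref{hardy}), $T_\zeta$ is a real-analytic family of bounded operators. Since $T_0=\nabla^n$, they are bounded from below for small $\zeta$. Moreover, $T_\zeta$ maps $C_c^\infty(G)$ onto a dense subspace of ${\mathcal W}_{\Phi_\zeta}(G)$. Thus Lemma~\ref{reduction} applies and gives the first statement.

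In the present case $T^i_\zeta=D^i_{\Phi_\zeta}$. Hence ${\rm d}a^i[v][v]$, evaluated in the direction $\zeta$, equals $\int_Gq_i(v,\zeta^*)dx$, where
\begin{equation}\label{qi}
q_i(v,\xi)=|\nabla^iv|^2{\rm div}\,\xi-2\nabla^iv\cdot\big(\nabla^i(\xi\cdot\nabla v)-(\xi\cdot\nabla)\nabla^iv\big).
\end{equation}
As $\zeta^*=\zeta$ on $\partial G$, formula (\ref{hadamard}) follows from (\ref{absder}) and Theorem~\ref{boundary}. \hfill $\Box$\\

{\bf Proof of Theorem \ref{mainall}.} (i) Fix $\tilde\phi\in{\mathcal A}^s_{F,\Omega}$ and choose $s'\le s$ with $s_*<s'<r$. Since $\tilde\phi^{(-1)}\in{\mathcal A}^s$, the map $\phi\mapsto\zeta=(\phi-\tilde\phi)\circ\tilde\phi^{(-1)}$ is affine and continuous with values in $C^{s'}_b$. Apply Lemma~\ref{reduction} with $G=\tilde\phi(\Omega)$, $\Phi_\zeta=I+\zeta$ and the operators provided by Theorem~\ref{transplant}.

(ii) Apply Theorem~\ref{counter} with $\omega(t)=\sqrt t$, and note that
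$$
\Lambda_{F,h}[I+t\psi]\ge\binom{|F|}{h}\lambda_1^h[I+t\psi],
$$
with equality for $t=0$. \hfill $\Box$\\

The failure in (ii) cannot be turned into a discontinuity.

\begin{thm}\label{cont}
For every bounded open set $\Omega$, each $\lambda_j$ is continuous on ${\mathcal A}_\Omega$.
\end{thm}

{\bf Proof.} As above, it suffices to consider a bounded open set $G$ and maps $\phi_p$ with $\phi_p-I\to0$ in $\Lip(\rea^N;\rea^N)$. Each compact subset of $G$ is eventually contained in $\phi_p(G)$, so $\limsup\lambda_j[\phi_p(G)]\le\lambda_j[G]$. By compactness and the min-max principle, the opposite inequality for the lower limit follows if every weak $W^{n,2}$ limit $v$ of functions $v_p\in W^{n,2}_0(\phi_p(G))$ belongs to $W^{n,2}_0(G)$.

Let $|\alpha|<n$ and $i=n-|\alpha|$, and let $\mu\in W^{-i,2}(\rea^N)$ be a positive measure with compact support outside $G$. Its squared norm is $\iint B_{2i}(x-y)d\mu(x)d\mu(y)$, where $B_{2i}$ is the Bessel kernel. Let $\mu_p$ be the image of $\mu$ under $\phi_p$. By dominated convergence the norms of $\mu_p$ converge to that of $\mu$, hence $\mu_p\to\mu$ strongly in $W^{-i,2}(\rea^N)$. Since $\langle\mu_p,\partial^\alpha v_p\rangle=0$, we get $\int\partial^\alpha v\,d\mu=0$. Every Borel set of positive $C_{i,2}$ capacity outside $G$ carries a nonzero measure of this kind. Therefore $\partial^\alpha v=0$ quasi everywhere outside $G$, and Hedberg's theorem applies. \hfill $\Box$

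\section{Isovolumetric perturbations}

A map $\tilde\phi$ is called critical for $\Lambda_{F,h}$ under volume constraint if ${\rm d}|_{\phi=\tilde\phi}\Lambda_{F,h}$ is a multiple of the differential of $\phi\mapsto|\phi(\Omega)|$ at $\tilde\phi$. The characterization of such maps given in \cite{bula} now extends to Lipschitz sets.

\begin{corol}
Let $\tilde\phi\in\Theta_{F,\Omega}$ be such that $\tilde\phi(\Omega)$ is a Lipschitz open set. Then $\tilde\phi$ is critical for $\Lambda_{F,h}$ under volume constraint if and only if $\sum_{l\in F}(\partial^nv_l/\partial\nu^n)^2$ is constant almost everywhere on $\partial\tilde\phi(\Omega)$.
\end{corol}

{\bf Proof.} The differential of the volume is $\int_{\partial\tilde\phi(\Omega)}(\psi\circ\tilde\phi^{(-1)})\cdot\nu\,d\sigma$. Compare this with (\ref{hadamard}), and use the density of Lipschitz fields among continuous fields on the boundary. \hfill $\Box$\\

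The rest of this section shows that the exponent $s_*$ is sharp, even for perturbations which preserve the volume.

\begin{thm}\label{counter}
Let $n\ge2$, $0\le m<n$, and let $\omega$ be a positive function on $(0,1)$ with $\omega(t)\to0$ as $t\to0$. There exist a bounded connected open set $\Omega$ in $\rea^N$, a field $\psi\in C^{s_*}_b$ and positive numbers $t_i\to0$ such that $|(I+t\psi)(\Omega)|=|\Omega|$ for all small $t$, and
$$
\lambda_1[(I+t_i\psi)(\Omega)]\ge\lambda_1[\Omega]+\omega(t_i)\qquad\text{for all }i .
$$
\end{thm}

We first show that a suitable graph of class $C^{s_*}$ imposes one boundary condition more than a hyperplane does.

\begin{lem}\label{rough}
There exists $g\in C^{s_*}_b(\rea)$ with the following property. Let $a\in\rea$, $t\ne0$, $\gamma(x')=a+tg(x_{N-1})$, and let $O\subset\rea^{N-1}$ be open. If $w\in W^{r,2}(\rea^N)$ has zero trace on the graph of $\gamma$ over $O$, then so does $\partial_Nw$.
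\end{lem}

{\bf Proof.} Choose a complex-valued $\vartheta\in C_c^\infty(-\frac12,\frac12)$ which annihilates the polynomials of degree at most $r^2$ and satisfies $\int e^{iy}\vartheta\,dy=2$, $\int e^{-iy}\vartheta\,dy=0$. Let $g(y)=\sum_{p\ge0}b^{-ps_*}\cos(b^py)$. Since $s_*$ is not an integer, $g\in C^{s_*}_b(\rea)$. If $b$ is large, then
\begin{equation}\label{weier}
\left|\int g(y_0+\ell y)\vartheta(y)dy\right|\ge\frac{\ell^{s_*}}2\qquad\text{for all }y_0\in\rea,\ \ell=b^{-j},\ j\ge0 .
\end{equation}
Indeed, the term with $p=j$ has modulus $\ell^{s_*}$. The others are bounded by $C\ell^{s_*}b^{-(j-p)(r^2+1-s_*)}$ for $p<j$ and by $C\ell^{s_*}b^{-(p-j)s_*}$ for $p>j$.

Let $Q'\subset O$ be a cube of side $\ell=b^{-j}$ and centre $z'$, and let $z=(z',\gamma(z'))$. Let $Q$ be the box over $Q'$, centred at $z$, of height $A\ell$, where $A$ is fixed so that $Q$ contains the graph over $Q'$. Put $E_Q=\sum_{i=2}^r\|\nabla^iw\|_Q$. Let $P$ be the polynomial of degree less than $r$ whose derivatives of order less than $r$ have the same means on $Q$ as those of $w$. The Poincar\'e and trace inequalities give
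$$
\|P(\cdot,\gamma)\|_{Q'}\le C\ell^{s_*}E_Q,\qquad\|\partial_Nw(\cdot,\gamma)-\partial_NP(z)\|_{Q'}\le C\ell^{1/2}E_Q,
$$
and $|\nabla^2P|\le C\ell^{-N/2}E_Q$ at distance $O(\ell)$ from $z$. Let $\pi$ be the Taylor polynomial of $\gamma$ of degree $r-1$ at $z'$. Since $|\gamma-\pi|\le C\ell^{s_*}$ on $Q'$,
$$
P(x',\gamma)=P(x',\pi)+\partial_NP(z)(\gamma-\pi)+O(\ell^{s_*+1-N/2}E_Q).
$$
Multiply by $\vartheta((x_{N-1}-z_{N-1})/\ell)$ and average over $Q'$. The polynomials $P(x',\pi)$ and $\pi$ drop out, and (\ref{weier}) yields $|\partial_NP(z)|\le C\ell^{(1-N)/2}E_Q$, with $C$ depending on $t$. Hence $\|\partial_Nw(\cdot,\gamma)\|_{Q'}\le CE_Q$. We sum the squares over the cubes of a grid of side $\ell$ which are contained in $O$. The boxes $Q$ are disjoint and lie in the set $\{|x_N-\gamma(x')|<C\ell\}$, so $\sum E_Q^2\to0$ as $\ell\to0$. \hfill $\Box$\\

{\bf Proof of Theorem \ref{counter}.} Let $c=\min\{N,2n-1\}$. Then $c\ge2$ and $r-1\le c/2<r$. Write $x=(z,y)\in\rea^{N-c}\times\rea^c$. For $u\in W^{n,2}(\rea^N)$ and $|\alpha|<k$ we have $\partial^\alpha u\in W^{r,2}(\rea^N)$. So $y\mapsto\partial^\alpha u(\cdot,y)$ is H\"older continuous with values in $L^2(\rea^{N-c})$, and its H\"older norm is controlled by the norm of $u$.

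Let $U=(-L,L)^{N-1}\times(0,1)$, with $L$ to be chosen. For a compact set $E\subset\rea^c$ define $U_E=U\setminus(\rea^{N-c}\times E)$ and
$$
V(E)=\{u\in W^{n,2}_0(U):\ \partial^\alpha u(\cdot,y)=0\ \text{ for all }y\in E,\ |\alpha|<k\}.
$$
Let $\mu(E)$ be the minimum of ${\mathcal R}$ on $V(E)$ and $X(E)$ the corresponding eigenspace. We claim that
\begin{equation}\label{count}
W^{n,2}_0(U_E)=V(E)\qquad\text{if $E$ is countable}.
\end{equation}
The inclusion $\subset$ is clear. Let $u\in V(E)$. Using cut-off functions and (\ref{hardy}) in $U$, and then mollifying in $z$, we may assume that $u$ has compact support in $U$ and that $\partial^\alpha u$ is continuous for $|\alpha|<k$. These derivatives vanish on $\rea^{N-c}\times E$. For $|\alpha|\ge k$ this set has zero $C_{n-|\alpha|,2}$ capacity, because $2(n-k)\le c$. Hedberg's theorem gives (\ref{count}).

Let $Y\subset(0,1)$ be a finite set and $S_0=[-L,L]^{c-1}\times Y$. Consider pairs $(A,S)$, where $A\subset S_0$ is finite and $S\subset S_0$ is a finite union of closed $(c-1)$-dimensional cubes. We call such a pair {\it admissible} if $0$ is the only $u\in X(A\cup S)$ for which $\partial_N^ku$ has zero trace on $\rea^{N-c}\times S$.

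{\it Step 1. The pair $(\emptyset,S_0)$ is admissible for suitable $Y$ and $L$.} For $p\in\{k,k+1\}$, let $f_p(Y)$ be the infimum of ${\mathcal R}[u]$ over all $u\in W^{n,2}_0(\rea^{N-1}\times(0,1))$ such that $\partial_N^iu=0$ on $\{x_N\in Y\}$ for $i<p$. By the Fourier transform in $x'$, $f_p(Y)$ is the minimum of
$$
\frac{\int(|\xi|^2+\eta^2)^n|\hat a(\eta)|^2d\eta}{\int(|\xi|^2+\eta^2)^m|\hat a(\eta)|^2d\eta}
$$
over $\xi\in\rea^{N-1}$ and nonzero $a\in W^{n,2}_0(0,1)$ with $a^{(i)}=0$ on $Y$ for $i<p$. The minimum is attained, since the quotient is at least $|\xi|^{2(n-m)}$.

Let $Y_\tau=\{\tau,2\tau,\dots,M\tau\}$ for $\frac1{2M}\le\tau\le\frac1{M+1}$. A change of the variable $x_N$ shows that $f_k(Y_\tau)$ is continuous in $\tau$. At the left endpoint it is bounded independently of $M$. At the right endpoint it is at least $(\pi(M+1))^{2(n-m)}$, by the Poincar\'e inequality and the log-convexity of $i\mapsto\|\nabla^iu\|$. So for large $M$ there is a $\tau$ at which the upper right Dini derivative of $f_k(Y_\tau)$ is positive.

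For this $\tau$ we have $f_k(Y_\tau)<f_{k+1}(Y_\tau)$. Otherwise some minimizer $(\xi,a)$ for $f_k(Y_\tau)$ would satisfy $a^{(k)}=0$ on $Y_\tau$. As $a\in C^k$, we would have $a^{(i)}=o(\delta)$ on $Y_{\tau+\delta}$ for $i<k$. Correcting $a$ by a function of norm $o(\delta)$ in $W^{n,2}_0(0,1)$ would give $f_k(Y_{\tau+\delta})\le f_k(Y_\tau)+o(\delta)$, a contradiction.

Take $Y=Y_\tau$. Cutting off a test function in $x'$, we find $L$ such that $\mu(S_0)<f_{k+1}(Y)$. This makes $(\emptyset,S_0)$ admissible.

{\it Step 2. The deformation.} Let $g$ be as in Lemma~\ref{rough} and let $\chi\in C_c^\infty(0,1)$ be equal to $1$ near $Y$. Put
$$
\psi(x)=g(x_{N-1})\chi(x_N)e_N,\qquad\phi_t=I+t\psi .
$$
The map $\phi_t$ acts on the variable $y$ only, and $\phi_t(U_E)=U_{\phi_t(E)}$ for small $t$. We claim that every admissible pair satisfies
\begin{equation}\label{jump}
\liminf_{t\to0^+}\mu(\phi_t(A\cup S))>\mu(A\cup S).
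\end{equation}
Suppose not. Then, along some sequence $t\to0^+$, functions $u_t\in X(\phi_t(A\cup S))$ with $\|\nabla^mu_t\|=1$ converge weakly to some $u\ne0$ with ${\mathcal R}[u]\le\mu(A\cup S)$. By the uniform H\"older continuity in $y$ we have $u\in V(A\cup S)$, hence $u\in X(A\cup S)$. Lemma~\ref{rough}, applied to $w=\partial_N^{k-1}u_t$, shows that $(\partial_N^ku_t)\circ\phi_t$ has zero trace on $\rea^{N-c}\times S$. These functions converge weakly in $W^{1,2}$ to $\partial_N^ku$, which contradicts admissibility.

{\it Step 3. Construction of $\Omega$.} Let $J=\dim X(S_0)$ and $A_0=\emptyset$. We construct admissible pairs $(A_i,S_i)$ with $\dim X(A_i\cup S_i)\le J$, and positive numbers $t_i\to0$, such that $A_i\subset A_{i+1}\subset A_i\cup S_i$, the set $S_{i+1}\subset S_i$ is a union of at most $J$ cubes of diameter less than $1/(i+1)$, and
\begin{equation}\label{gain}
\mu(\phi_{t_i}(A_{i+1}))>\mu(A_i\cup S_i)+\omega(t_i).
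\end{equation}
Let $(A_i,S_i)$ be given. By (\ref{jump}) there is a small $t_i<1/(i+1)$ for which (\ref{gain}) holds with $A_i\cup S_i$ in place of $A_{i+1}$. Next we select small cubes in $S_i$ one at a time. Each is chosen so as to lower the dimension of the space of those $u\in X(A_i\cup S_i)$ for which $\partial_N^ku$ vanishes over all the selected cubes. After at most $J$ steps this space is trivial, and $S_{i+1}$ is the union of the selected cubes.

Now let $B_p\supset A_i$ be increasing finite sets whose union is a dense subset of $A_i\cup S_i$. By weak compactness, $\mu(\phi_{t_i}(B_p))\to\mu(\phi_{t_i}(A_i\cup S_i))$. For the same reason, systems in $X(B_p\cup S_{i+1})$ which are orthonormal for $\int\nabla^mu\cdot\nabla^m\varphi\,dx$ converge weakly, along subsequences, to orthonormal systems in $X(A_i\cup S_i)$. Therefore $A_{i+1}=B_p$ has all the required properties if $p$ is large.

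The compact set $E=\bigcap_i(A_i\cup S_i)$ consists of $\bigcup_iA_i$ and at most $J$ further points, so it is countable. Hence $\Omega=U_E$ is connected and $|\phi_t(\Omega)|=|U|$. By (\ref{count}) and (\ref{gain}),
$$
\lambda_1[\phi_{t_i}(\Omega)]\ge\mu(\phi_{t_i}(A_{i+1}))>\mu(A_i\cup S_i)+\omega(t_i)\ge\lambda_1[\Omega]+\omega(t_i).
$$
\hfill $\Box$\\

Theorems~\ref{mainall} and \ref{counter} settle the problem in the H\"older scale. We do not know a geometric characterization of the individual open sets for which Lipschitz regularity of $\phi$ is enough. The proof of Theorem~\ref{mainthick} shows that inequality (\ref{hardy}) in $\tilde\phi(\Omega)$ is sufficient for analyticity near $\tilde\phi$.

\section{A transplantation operator for arbitrary open sets}

Here we construct the operators used in the proof of Theorem~\ref{mainall}\,(i). In this section $n\ge2$, and functions are complex-valued.

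\begin{thm}\label{transplant}
Let $s_*<s<r$ and let $G$ be an open subset of a ball of radius $R$. There exist $\epsilon_0,C>0$, depending only on $N,n,s,R$, and a holomorphic map $\zeta\mapsto T_\zeta$ from the ball $\{\|\zeta\|_{C^s}<\epsilon_0\}$ of $C^s_b(\rea^N;{\mathbb C}^N)$ to ${\mathcal L}(W^{n,2}_0(G),L^2(G))$ such that
\begin{equation}\label{close}
\|T_\zeta u-\nabla^nu\|\le C\|\zeta\|_{C^s}\|\nabla^nu\| .
\end{equation}
If $\zeta$ is real, then $T_\zeta$ preserves real functions and maps $W^{n,2}_0(G)$ isomorphically onto ${\mathcal W}_{I+\zeta}(G)$.
\end{thm}

The half derivative in $s_*$ comes from the next lemma. Roughly, it says that the $\ell$-neighbourhood of the zero set of $w$ carries only $O(\ell)$ of the Dirichlet integral of $w$.

\begin{lem}\label{nodal}
Let $w\in W^{1,2}(\rea^N;{\mathbb C})$ and $f\in W^{1,2}(\rea^N;{\mathbb C}^N)$ satisfy $|\nabla w-f|\le\delta|f|$, where $\delta=1/(8\sqrt N)$. Then, for all $\ell>0$,
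\begin{equation}\label{nodalineq}
\int_{\{f\ne0\}}\frac{\ell^2|f|^4}{|w|^2+\ell^2|f|^2}\,dx\le C(N)\,\ell\int_{\rea^N}|f|\,|\nabla f|\,dx .
\end{equation}
\end{lem}

{\bf Proof.} It suffices to show that
\begin{equation}\label{level}
\int_{\{|w|\le t|f|\}}|f|^2dx\le Ct\int_{\rea^N}|f|\,|\nabla f|\,dx,\qquad t>0,
\end{equation}
since (\ref{nodalineq}) then follows by summing over $t=2^p\ell$, $p\ge0$. Fix $i$ and a line parallel to $e_i$ on which $w$ and $f$ are of class $W^{1,2}$ and $|w'-f_i|\le\delta|f|$. Almost every line has these properties. Let $Z$ be the set of points of the line where $f\ne0$, $|w|\le t|f|$ and $|f_i|\ge|f|/\sqrt N$.

For $x\in Z$, let $I_x$ be the largest open interval centred at $x$ on which $|f-f(x)|<\delta|f(x)|$. It is bounded because $f$ vanishes at infinity. The maximality of $I_x$ gives
$$
|f(x)|^2\le C\int_{I_x}|f||f'| .
$$
On $I_x$ we have $|w'-f_i(x)|\le3\delta|f(x)|\le\frac12|f_i(x)|$, so ${\rm Re}\,(w/f_i(x))$ increases with slope at least $1/2$. On $Z\cap I_x$ this function is bounded by $2t\sqrt N$. Hence $|Z\cap I_x|\le8t\sqrt N$, and
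$$
\int_{Z\cap I_x}|f|^2\le Ct\int_{I_x}|f||f'| .
$$
Any compact subset of $Z$ is covered by finitely many intervals $I_x$, with each point in at most two of them. Summing over these intervals, integrating over the lines and summing over $i$, we obtain (\ref{level}). \hfill $\Box$\\

Let $\epsilon=\|\zeta\|_{C^s}$ be small. Fix a real $\rho\in C_c^\infty(\rea^N)$ with integral one and vanishing moments of orders $1,\dots,r-1$. For $j\ge0$ put $\phi_j=I+\zeta*2^{jN}\rho(2^j\cdot)$. With $\ell=2^{-j}$, we have the standard estimates
\begin{equation}\label{moll}
|\nabla^i(\phi_j-I)|\le C_i\epsilon\ell^{1-i}\ \ (i\ge1),\qquad|\nabla^i(\phi_{j+1}-\phi_j)|\le C_i\epsilon\ell^{s-i}\ \ (i\ge0).
\end{equation}
The operator $D_j=(\nabla\phi_j)^{-t}\nabla$ makes sense for complex $\zeta$ too. It satisfies $D_j(P\circ\phi_j)=(\nabla P)\circ\phi_j$ for every polynomial $P$ on ${\mathbb C}^N$. Its components commute, since their commutators are vector fields annihilating $\phi_j$.

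By (\ref{moll}), for $1\le p\le n$ the quantities
$$
\sum_{i=1}^p\ell^i|\nabla^if|,\qquad\sum_{i=1}^p\ell^i|D_j^if|,\qquad\sum_{i=1}^p\ell^i|D_{j+1}^if|
$$
are pointwise comparable, uniformly in $j$, and
\begin{equation}\label{diffD}
\ell^n|D_{j+1}^nf-D_j^nf|\le C\epsilon\ell^{s-1}\sum_{i=1}^n\ell^i|\nabla^if| .
\end{equation}
In particular, repeated use of the Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|D_j^iu\|\le C\|D_j^nu\|,\qquad u\in W^{n,2}_0(G),\quad0\le i\le n .
\end{equation}

\begin{lem}\label{step}
There are operators $L_j\in{\mathcal L}(W^{n,2}_0(G))$, holomorphic in $\zeta$ and real for real $\zeta$, such that
$$
\|D_{j+1}^nL_ju-D_j^nu\|\le C\epsilon\,2^{-j(s-s_*)}\|D_j^nu\|,
$$
with $C$ depending only on $N,n,s,R$.
\end{lem}

{\bf Proof.} Let $Q$ run over the open cubes of side $2\ell$ with centres $x_Q\in\ell{\mathbb Z}^N$. Let $\chi_Q\in C_c^\infty(Q)$ be a partition of unity with $|\nabla^i\chi_Q|\le C_i\ell^{-i}$. For $u\in W^{n,2}_0(G)$ put $M_i(Q)=\ell^i\|D_j^iu\|_Q$. By (\ref{poinc}),
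\begin{equation}\label{sumM}
\sum_QM_i(Q)^2\le C\ell^{2i}\|D_j^nu\|^2,\qquad0\le i\le n .
\end{equation}

{\it Step 1. Moving the local polynomials.} For a polynomial $P$ of degree less than $n$, set
$$
a_\alpha=\partial^\alpha P(\phi_j(x_Q)),\qquad[P]_Q=\sum_{\alpha\ne0}\ell^{|\alpha|}|a_\alpha|,\qquad\delta P=P\circ\phi_{j+1}-P\circ\phi_j .
$$
By (\ref{moll}),
\begin{equation}\label{deltaP}
\ell^i|\nabla^i\delta P|\le C\epsilon\ell^{s-1}[P]_Q\quad\text{on }Q,\qquad0\le i\le n .
\end{equation}
Let $E\subset Q$ with $|E|\ge\ell^N$. The mean of $D_j^\alpha(P\circ\phi_j)$ over $E$ equals $a_\alpha+\sum_{\beta>\alpha}O(\ell^{|\beta|-|\alpha|})a_\beta$. This system is triangular, so the means determine $P$, and
\begin{equation}\label{tri}
\ell^{N/2}[P]_Q\le C\sum_{i=1}^{n-1}\ell^i\|D_j^i(P\circ\phi_j)\|_E .
\end{equation}
Let $P_Q$ be the polynomial of degree less than $n$ for which $e_Q=u-P_Q\circ\phi_j$ satisfies $\int_QD_j^\alpha e_Q\,dx=0$ for all $|\alpha|<n$. It is linear in $u$ and holomorphic in $\zeta$. The Poincar\'e inequality gives $\ell^i\|D_j^ie_Q\|_Q\le CM_n(Q)$ for $i\le n$. Hence, by (\ref{tri}),
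\begin{equation}\label{Pbound}
\ell^{N/2}[P_Q]_Q\le C\sum_{i=1}^nM_i(Q),\qquad\ell^{N/2}[P_{Q'}-P_Q]_Q\le C(M_n(Q)+M_n(Q'))
\end{equation}
whenever $Q\cap Q'\ne\emptyset$. For the second estimate take $E=Q\cap Q'$.

Put $u^+=u+\sum_Q\chi_Q\,\delta P_Q$. On a cube $Q$,
$$
u^+=P_Q\circ\phi_{j+1}+e_Q+\sum_{Q'}\chi_{Q'}\,\delta(P_{Q'}-P_Q).
$$
The first term is annihilated by $D_{j+1}^n$, and $D_j^ne_Q=D_j^nu$. We apply (\ref{diffD}) to $e_Q$, and (\ref{deltaP}), (\ref{Pbound}) to the last sum. Summation over $Q$ gives
\begin{equation}\label{uplus}
\|D_{j+1}^nu^+-D_j^nu\|\le C\epsilon\ell^{s-1}\|D_j^nu\| .
\end{equation}

{\it Step 2. Restoring the boundary conditions.} Define the relative capacity
$$
\kappa_Q=\min\left\{\ell^{-N}\sum_{i=0}^n\ell^{2i}\|\nabla^i\eta\|_Q^2:\ \eta\in W^{n,2}(Q),\ \chi_Q(1-\eta)\in W^{n,2}_0(G)\right\}.
$$
The minimizer $\eta_Q$ is unique, hence real, and does not depend on $\zeta$. The choice $\eta=1$ shows that $\kappa_Q\le2^N$, and $\kappa_Q=0$ if $Q\subset G$. Set
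$$
L_ju=u+\sum_Q\chi_Q(1-\eta_Q)\,\delta P_Q .
$$
The sum is finite, so $L_ju\in W^{n,2}_0(G)$ and $L_j$ is holomorphic in $\zeta$. By (\ref{deltaP}) and (\ref{Pbound}),
$$
\|D_{j+1}^n(u^+-L_ju)\|^2\le C\epsilon^2\ell^{2s-2-2n}\sum_Q\kappa_Q\sum_{i=1}^nM_i(Q)^2 .
$$
Since $s_*=n-k+\frac12>1$, the lemma follows from this, from (\ref{uplus}) and from the estimate
\begin{equation}\label{key}
\sum_Q\kappa_Q\sum_{i=1}^nM_i(Q)^2\le C\ell^{2k+1}\|D_j^nu\|^2 .
\end{equation}

{\it Step 3. Proof of (\ref{key}).} Let $w=D_j^\beta u$ with $|\beta|<k$, so that $w\in W^{r,2}_0(G)$. We claim that
\begin{equation}\label{cappo}
\kappa_Q\|w\|_Q^2\le C\sum_{i=1}^r\ell^{2i}\|D_j^iw\|_Q^2,
\end{equation}
and that the factor $\kappa_Q$ can be omitted if $k\ge2$ and $\kappa_Q>0$.

Let $\bar w$ be the mean of $w$ on $Q$. By the Poincar\'e inequality only $\bar w$ has to be estimated, and we may assume $\bar w\ne0$. If $k=1$, then $r=n$ and $w=u$. The function $\eta=(\bar w-w)/\bar w$ is then a competitor for $\kappa_Q$, which gives (\ref{cappo}). If $k\ge2$, then $r>N/2$, so $w$ is continuous and vanishes outside $G$. When $\kappa_Q>0$ it therefore has a zero in $Q$, and the Sobolev inequality for $w-\bar w$ proves the claim.

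Put $Z_Q=\sum_{i>k}M_i(Q)^2$. By (\ref{sumM}), $\sum_QZ_Q\le C\ell^{2k+2}\|D_j^nu\|^2$. If $1\le i<k$ and $\kappa_Q>0$, the claim and downward induction on $i$ give $M_i(Q)^2\le C(M_k(Q)^2+Z_Q)$. It thus remains to estimate the terms of (\ref{key}) with $i=k$.

Let $|\beta|=k-1$, $w=D_j^\beta u$ and $f=D_jw$. Then $\nabla w=(\nabla\phi_j)^tf$, so Lemma~\ref{nodal} applies if $\epsilon$ is small. Denote the integrand on the left of (\ref{nodalineq}) by $H$, with $H=0$ where $f=0$. The Cauchy--Schwarz inequality gives
$$
\|f\|_Q^4\le\big(\|f\|_Q^2+\ell^{-2}\|w\|_Q^2\big)\int_QH\,dx,
$$
and (\ref{cappo}) gives $\kappa_Q\ell^{-2}\|w\|_Q^2\le C(\|f\|_Q^2+\ell^{-2k}Z_Q)$. If $\ell^{2k}\|f\|_Q^2>Z_Q$, these two inequalities imply $\kappa_Q\|f\|_Q^2\le C\int_QH\,dx$. So in every case
$$
\kappa_Q\ell^{2k}\|f\|_Q^2\le CZ_Q+C\ell^{2k}\int_QH\,dx .
$$
Finally, since $k+1\le n$, (\ref{nodalineq}) and (\ref{poinc}) yield
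$$
\int_{\rea^N}H\,dx\le C\ell\|D_j^ku\|\,\|D_j^{k+1}u\|\le C\ell\|D_j^nu\|^2 .
$$
Summing over $Q$ and $\beta$ we obtain (\ref{key}). \hfill $\Box$\\

{\bf Proof of Theorem \ref{transplant}.} Given $u\in W^{n,2}_0(G)$, put $u_0=u$ and $u_{j+1}=L_ju_j$. By (\ref{moll}), $\|D_0^nu-\nabla^nu\|\le C\epsilon\|\nabla^nu\|$. Since $s>s_*$, Lemma~\ref{step} shows that the limit
$$
\widetilde T^G_\zeta u=\lim_{j\to\infty}D_j^nu_j
$$
exists in operator norm, uniformly in $\zeta$. Hence $\widetilde T^G_\zeta$ is holomorphic and satisfies (\ref{close}).

Let $\zeta$ be real and $\phi=I+\zeta$. The maps $\phi_j$ are diffeomorphisms and $\phi_j-\phi\to0$ in $C^1_b$. The functions $v_j=u_j\circ\phi_j^{(-1)}$ are supported in $\phi_j(\overline G)$ and satisfy $\nabla^nv_j=(D_j^nu_j)\circ\phi_j^{(-1)}$. They therefore converge in $W^{n,2}(\rea^N)$ to a function $v$ supported in $\phi(\overline G)$, and $\widetilde T^G_\zeta u=(\nabla^nv)\circ\phi$.

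To obtain functions in $W^{n,2}_0(\phi(G))$, we exhaust $G$ by increasing open sets $G_p$ with $\overline{G_p}\subset G$. Let $\Pi_p$ be the orthogonal projection of $W^{n,2}_0(G)$ onto $W^{n,2}_0(G_p)$, so that $\Pi_pu\to u$. For real $\zeta$ the range of $\widetilde T^{G_p}_\zeta\Pi_p$ lies in ${\mathcal W}_\phi(G)$, because $\phi(\overline{G_p})$ is a compact subset of $\phi(G)$. All constants are independent of $p$. Define $T_\zeta$ as the limit of $\widetilde T^{G_p}_\zeta\Pi_p$ in the weak operator topology along a fixed free ultrafilter. The Cauchy estimates for the Taylor series in $\zeta$ are uniform in $p$, so $T_\zeta$ is holomorphic. It satisfies (\ref{close}). For real $\zeta$ it is real, and its range lies in the weakly closed space ${\mathcal W}_\phi(G)$.

It remains to prove that $T_\zeta$ is onto for small real $\zeta$. By (\ref{close}) it is injective and has closed range. Let $f=(\nabla^nv)\circ\phi\in{\mathcal W}_\phi(G)$. Since $\|\phi^{(-1)}-I\|_{C^s}\le C\epsilon$, we can apply what we have proved to the set $\phi(G)$ and the map $\phi^{(-1)}$. This gives $u\in W^{n,2}_0(G)$ with
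$$
\|(\nabla^nu)\circ\phi^{(-1)}-\nabla^nv\|\le C\epsilon\|\nabla^nv\| .
$$
Changing variables and using (\ref{close}), we get $\|T_\zeta u-f\|\le C\epsilon\|f\|$. If $C\epsilon<1$, no nonzero $f\in{\mathcal W}_\phi(G)$ can be orthogonal to the range of $T_\zeta$. \hfill $\Box$

\section{A boundary formula on Lipschitz open sets}

In this last section we supply the identity used in the proof of (\ref{hadamard}). Let $G$ be a bounded Lipschitz open set and $v$ a real eigenfunction of ${\mathcal P}_{nm}$ in $G$ with eigenvalue $\lambda$. Near a boundary point we choose coordinates in which $G=\{x_N>\gamma(x')\}$, with $\gamma$ Lipschitz.

We use the solvability of the $L^2$ regularity problem, due to Verchota~\cite{ver}, see also Pipher and Verchota~\cite{pipver}: {\it if $B$ is a bounded starlike Lipschitz domain, $f\in W^{n+1,2}(\rea^N)$, $\Delta^nw=0$ in $B$ and $w-f\in W^{n,2}_0(B)$, then the nontangential maximal function of $\nabla^nw$ satisfies}
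\begin{equation}\label{verch}
\|(\nabla^nw)^*\|_{L^2(\partial B)}\le C\sum_{|\alpha|<n}\|\partial^\alpha f\|_{W^{1,2}(\partial B)} .
\end{equation}
It follows that $\nabla^nw$ has nontangential limits almost everywhere. Indeed, the dilates of $w$ about the centre of $B$ are smooth on $\overline B$, and by (\ref{verch}) their boundary data converge weakly in $W^{1,2}(\partial B)$ to those of $w$. Suitable convex combinations converge strongly, and (\ref{verch}) can be applied to their difference with $w$.

\begin{lem}\label{trace}
At almost every point of $\partial G$ the tensor $\nabla^nv$ has a nontangential limit of the form $\beta\,\nu^{\otimes n}$, where $\beta\in L^2(\partial G)$. We write $\beta=\partial^nv/\partial\nu^n$. Moreover, in local coordinates,
\begin{equation}\label{vert}
t^{i-n}\nabla^iv(x',\gamma(x')+t)\longrightarrow\frac{\beta\,\nu_N^{n-i}}{(n-i)!}\,\nu^{\otimes i}\quad\text{in }L^2_{loc}(dx')
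\end{equation}
as $t\to0^+$, for $0\le i\le n$.
\end{lem}

{\bf Proof.} Take a coordinate cylinder whose intersection $B$ with $G$ is a starlike Lipschitz domain. Let $\chi$ be a cut-off function supported in the cylinder and equal to $1$ near the given boundary point. Then $\chi v\in W^{n,2}_0(B)$, and in $B$
$$
(-\Delta)^n(\chi v)=\lambda\chi(-\Delta)^mv+[(-\Delta)^n,\chi]v .
$$
With $v$ extended by zero, the right-hand side belongs to $W^{1-n,2}(\rea^N)$. So it equals $(-\Delta)^nf$ in $B$ for some $f\in W^{n+1,2}(\rea^N)$, and (\ref{verch}) applies to $w=f-\chi v$.

The traces of $\nabla^nf\in W^{1,2}(\rea^N)$ on the vertical translates of the graph depend continuously in $L^2$ on the translation. Hence, where $\chi=1$, $\nabla^nv(x',\gamma(x')+t)$ converges in $L^2$ to a symmetric tensor field $H$. Almost every boundary point is a Lebesgue point of $\nabla^nf$. At almost every boundary point, therefore, the means of $|\nabla^nv-H|$ over nontangential balls tend to zero. Interior estimates for the equation of $v$ then show that $H$ is the nontangential limit of $\nabla^nv$.

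The functions $x'\mapsto\nabla^{n-1}v(x',\gamma(x')+t)$ tend to zero in $L^2$, and their gradients converge in $L^2$. The limit of the gradients must be zero, which means that the contraction of $H$ with any tangent vector vanishes. Thus $H=\beta\nu^{\otimes n}$. This is (\ref{vert}) for $i=n$. The other cases follow from Taylor's formula in $t$, because the derivatives of $v$ of order less than $n$ have zero trace. \hfill $\Box$

\begin{thm}\label{boundary}
Let $\xi\in C^\infty(G;\rea^N)\cap C(\overline G;\rea^N)$ satisfy $|\nabla^p\xi|\le Cd^{1-p}$ for $1\le p\le n$, where $d$ is the distance to $\partial G$. Then, with $q_i$ as in (\ref{qi}),
\begin{equation}\label{bdry}
\int_G\big(q_n(v,\xi)-\lambda q_m(v,\xi)\big)dx=-\int_{\partial G}\left(\frac{\partial^nv}{\partial\nu^n}\right)^2\xi\cdot\nu\,d\sigma .
\end{equation}
\end{thm}

{\bf Proof.} Denote the left-hand side by $J(\xi)$. The function $v$ is smooth in $G$, and
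$$
q_i(v,\xi)={\rm div}(|\nabla^iv|^2\xi)-2\nabla^iv\cdot\nabla^i(\xi\cdot\nabla v).
$$
Testing (\ref{weak}) with $\xi\cdot\nabla v$ shows that $J(\xi)=0$ if $\xi$ has compact support in $G$. By a partition of unity we may therefore assume that $\xi$ is supported in a coordinate neighbourhood in which (\ref{vert}) holds.

Let $A=2+\Lip(\gamma)$. Let $\theta_\epsilon$ be the convolution of the characteristic function of $\{x_N<\gamma(x')+A\epsilon\}$ with a standard mollifier of radius $\epsilon$. Then $\theta_\epsilon=1$ for $x_N-\gamma<\epsilon$ and $\theta_\epsilon=0$ for $x_N-\gamma>2A\epsilon$. In particular $J(\xi)=J(\theta_\epsilon\xi)$.

The expression $q_i(v,\xi)$ is a sum of products of components of $\nabla^iv$, $\nabla^p\xi$ and $\nabla^{i+1-p}v$, with $1\le p\le\max\{i,1\}$. Hence $q_m(v,\theta_\epsilon\xi)$, and those terms of $q_n(v,\theta_\epsilon\xi)$ in which some derivative falls on $\xi$, are bounded by $C\sum_{i\le n}d^{2(i-n)}|\nabla^iv|^2$. This function is integrable by (\ref{hardy}). As these terms are supported in $\{d\le2A\epsilon\}$, their integrals tend to zero with $\epsilon$.

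In the remaining terms we substitute $x_N=\gamma(x')+\epsilon\tau$. Let $z=(x',\gamma(x'))$, where $\gamma$ is differentiable at $x'$, and put $\varrho=-y\cdot\nu(z)$. The functions $y\mapsto\theta_\epsilon(z+\epsilon y)$ have uniformly bounded derivatives of each order. They converge, with all derivatives, to a smooth function $\theta(\varrho)$ which equals $1$ near $\varrho=0$ and vanishes for large $\varrho$. By (\ref{vert}), $\epsilon^{i-n}\nabla^iv(z+\epsilon\tau e_N)$ converges in $L^2_{loc}(dx'd\tau)$ to $\nabla^iP(\tau e_N)$, where $P=\beta(z)(-\varrho)^n/n!$. Therefore
$$
J(\xi)=\int\!\!\int_0^\infty q_n\big(P,\theta\,\xi(z)\big)(\tau e_N)\,d\tau\,dx' .
$$
With primes denoting derivatives in $\varrho$, we have
$$
q_n\big(P,\theta\,\xi(z)\big)=-\xi(z)\cdot\nu\,\big(\beta^2\theta'-2P^{(n)}(\theta P')^{(n)}\big).
$$
The integral of the last bracket over $\varrho>0$ is $-\beta^2+2\beta^2=\beta^2$. Since $\varrho=|\nu_N|\tau$ and $d\sigma=dx'/|\nu_N|$, formula (\ref{bdry}) follows. \hfill $\Box$

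\end{document}
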